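\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\epsilon}
\def\Li{{\rm Li}}
\def\k{{\bf k}}
\def\vl{{\bf l}}
\def\y{{\bf y}}
\def\cL{{\cal L}}
\def\cS{{\cal S}}
\def\cK{{\cal K}}

\begin{document}
\title{ELECTROPRODUCTION OF HEAVY QUARKS BEYOND NLO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three classes of corrections beyond next-to-leading order are derived for fully
differential heavy quark electroproduction, with exact mass dependence. They are
the four soft gluon logarithms at next-to-next-to-leading order (NNLO), the light
flavor term of the NNLO quark channel, and an all-order relation between the quark
and gluon channels at next-to-leading logarithmic accuracy in $x$. The last two
fix three of the four constants in the NNLO small-$x$ limit of any observable.
Published threshold and massless three-loop results are recovered as special cases.
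\end{abstract}

\section{Introduction}
Charm and bottom quarks in deeply inelastic scattering are made mainly by
photon-gluon fusion, so their spectra measure the gluon density of the proton.
The structure functions are known at next-to-leading order (NLO) \cite{lrsvn}.
The fully differential calculation of Harris and Smith \cite{hs}, which Harris
compared with HERA data \cite{harris}, made it possible to impose experimental
cuts. NLO is still the highest complete order \cite{powheg,kms}.

Beyond NLO, differential distributions have been resummed to next-to-leading
logarithmic (NLL) soft gluon accuracy, which fixes two of the four NNLO logarithms
\cite{lm}. All four are known for the inclusive $F_2$ at the pair threshold
\cite{klmv}. The best NNLO approximations \cite{klmv,bbl} are inclusive and join
that limit to the limits $Q^2\gg m^2$ \cite{ome} and $x\to0$. For general $Q^2/m^2$
only the leading logarithm (LL) of $x$ is known \cite{cch}. The constant beneath it
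has to be estimated, and it is at small $x$ that the approximations are least certain.

This paper obtains all four soft logarithms for arbitrary heavy quark kinematics,
and the light flavor term of the quark channel at every $x$. It also extends the LL
relation between the quark and gluon channels \cite{ch} to NLL accuracy at all orders.
To my knowledge these results are new. They do not amount to a complete NNLO
calculation. They apply to both structure functions in
\be
\frac{d^2\sigma}{dx\,dQ^2}=\frac{2\pi\alpha^2}{xQ^4}
\left[\{1+(1-y)^2\}F_2[O]-y^2F_L[O]\right],
\ee
where each event is weighted with a function $O(p_1,p_2)$ of the heavy quark and
antiquark momenta. The weight may contain cuts, histogram bins and fragmentation
functions.

\section{Method}
We keep the terms proportional to the squared heavy quark charge $e_h^2$. The mass
$m$ is the pole mass, and there are $n_f$ light flavors. We use the
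$\overline{\rm MS}$ scheme in $4-2\e$ dimensions with $\mu_r=\mu_f=\mu$,
$a=\alpha_s(\mu)/4\pi$ and $\beta_0=\frac{11}3C_A-\frac23n_f$. For either structure
function
\be
F[O]=\sum_{i=g,q}\int_x^1d\xi\,f_i(\xi)\,\sigma_i(\rho),\qquad \rho=\frac x\xi,\qquad
\sigma_i=\sum_{n\ge0}a^n\sigma_i^{(n)} .
\ee
The Born term $\sigma_g^{(0)}$ contains one power of $a$. The density $f_q$ is the
singlet, and $\sigma_q$ is averaged over quarks and antiquarks. For the moments
$\int_0^1d\rho\,\rho^{N-1}\sigma_i$ the unfactorized cross section is
\be\label{fact}
\hat\sigma_i=\sum_j\sigma_jZ_{ji},\qquad \frac{dZ}{d\ln\mu^2}=\gamma Z,\qquad
\gamma_{ij}=\int_0^1dz\,z^NP_{ij}(z),
\ee
where $Z-1$ consists of poles in $\e$ only. Eq.~\ref{fact} and the standard soft gluon
and high energy factorization formulas, stated below, are taken as given.

The incoming parton momentum $p$ has only a plus component, and the photon momentum
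$q$ has no transverse component. We write $K=p_1+p_2-q$, $z=K^+/p^+$ and
$[d\k]=e^{\e\gamma_E}d^{2-2\e}\k/\pi^{1-\e}$.

\paragraph{Soft gluons.}
As $z\to1$ the heavy quarks have Born kinematics with gluon momentum $zp$. Up to
terms integrable at $z=1$,
\be
F[O]=\int d\xi\int d\sigma_g^{(0)}(x/\xi)\int_\xi^1\frac{dz}z\,f_g(\xi/z)\,C(z),
\qquad C=\delta(1-z)+aC^{(1)}+a^2C^{(2)}+\dots,
\ee
where $d\sigma_g^{(0)}$ includes $O$ and $C$ depends on the Born point. With
$m_T^2=m^2+p_T^2$ and $x_j=p_j^+/K^+=m_T^2/(2zp\cdot p_j)$ we describe that point by
\be
M^2=\frac{m^2}{x_1x_2},\qquad \lambda=\ln\frac{m_T^2}{m^2},\qquad
\eta=\ln\frac{x_2}{x_1},\qquad \cosh\theta=\frac{p_1\cdot p_2}{m^2}.
\ee
At large $N$ the moments of $C$ factorize into a hard function $1+aH_1+\dots$ and a
soft function $\tilde s$ built from eikonal lines \cite{soft}. We proceed as in top
quark pair production \cite{soft}, but need $\tilde s$ for the present variable $z$.

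For a soft gluon of momentum $l$ put $\y=\vl_T/(1-z)$. In the gauge $A^+=0$ the
eikonal current of parton $j$ is proportional to
\be
{\bf e}_j=\frac{\y-\y_j}{(\y-\y_j)^2+m_j^2},\qquad
\y_j=\frac{{\bf p}_{jT}}{x_j},\qquad m_j=\frac m{x_j},
\ee
with $\y_0=m_0=0$ for the incoming gluon. By color conservation the emission
probability is
\be\label{emit}
\frac{4a\mu^{2\e}\,dz}{(1-z)^{1+2\e}}
\left[\frac{C_A}2(I_{01}+I_{02})+\Big(C_F-\frac{C_A}2\Big)I_{12}\right],\qquad
I_{ij}=\int[d\y]\,({\bf e}_i-{\bf e}_j)^2 .
\ee
The integrand falls like $|\y|^{-4}$, so energetic gluons along the photon direction
produce no singularity at $z=1$. Let $\kappa_{ij}=(\y_i-\y_j)^2+m_i^2+m_j^2$, so that
$\kappa_{0j}=m_j^2e^\lambda$ and $\kappa_{12}=2m_1m_2\cosh\theta$. One Feynman
parameter $w=1-\bar w$ gives
\be
I_{ij}=c_\e\left[\kappa_{ij}\int_0^1
\frac{dw}{(w^2m_i^2+\bar w^2m_j^2+w\bar w\kappa_{ij})^{1+\e}}
-m_i^{-2\e}-m_j^{-2\e}\right],
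\ee
where $c_\e=e^{\e\gamma_E}\Gamma(1+\e)$ and $m_0^{-2\e}$ is to be dropped. In $I_{0j}$
we subtract the endpoint pole, and in $I_{12}$ we substitute $e^s=wm_1/(\bar wm_2)$.
Through order $\e$,
\begin{align}
I_{0j}&=c_\e m_j^{-2\e}\left[-\frac1\e+2\lambda-1
+\e\{2\Li_2(1-e^{-\lambda})-\lambda^2\}\right],\nonumber\\
I_{12}&=c_\e M^{-2\e}\left[2\theta\coth\theta-2-\e J\right],\\
J&=\int_{-\infty}^\infty\frac{ds\,\cosh\theta}{\cosh s+\cosh\theta}\,
\ln\frac{\cosh s+\cosh\theta}{1+\cosh(s-\eta)} .\nonumber
\end{align}
The bracket in Eq.~\ref{emit} is therefore $c_\e M^{-2\e}(-C_A/\e+b+\e c)$ with
\begin{align}
b&=C_A(2\lambda-1)+(2C_F-C_A)(\theta\coth\theta-1),\nonumber\\
c&=C_A\left[2\Li_2(1-e^{-\lambda})-\lambda^2-\tfrac12\eta^2\right]
-\left(C_F-\tfrac12C_A\right)J .\label{bc}
\end{align}
The large-$N$ moment of $(1-z)^{-1-2\e}$ is $\Gamma(-2\e)N^{2\e}$. Put
$\bar N=Ne^{\gamma_E}$ and $L=\ln[M^2/(\bar N^2\mu^2)]$. After the poles are removed,
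\be\label{s1}
\tilde s=1+a(C_AL^2+2bL+s_1)+O(a^2),\qquad s_1=5\zeta_2C_A-2c .
\ee

The two-loop logarithms follow from the scale independence of $F$. The logarithmic
derivative of the gluon density with respect to $\ln\mu^2$ is $-A\ln\bar N+B_\delta$ at
large $N$, where $A=4C_Aa+A_2a^2$ and
$A_2=C_A[(\frac{268}9-8\zeta_2)C_A-\frac{40}9n_f]$. That of the hard function, including
the Born coupling, is \cite{bn}
\be
\Big(C_F-\frac{C_A}2\Big){\rm Re}\,\gamma_{\rm cusp}(\theta-i\pi)
-\frac A2\Big(\ln\frac{\mu^2}{M^2}-2\lambda\Big)+2\gamma^Q+\gamma^g .
\ee
The two-loop three-parton terms vanish because only three partons carry color. Hence
$d\ln\tilde s/d\ln\mu^2=-\frac12AL-G$ with
$G=\lambda A+(C_F-\frac12C_A){\rm Re}\,\gamma_{\rm cusp}+2\gamma^Q+\gamma^g+B_\delta$.
The published anomalous dimensions \cite{bn,vmv} give $G=2ba+G_2a^2$. The first term
confirms Eq.~\ref{s1}. The second is
\begin{align}
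G_2={}&\lambda A_2+\Big(C_F-\frac{C_A}2\Big)
\Big[\frac{A_2}{C_A}\,\theta\coth\theta+8C_A\,{\rm Re}\,\Xi(\theta-i\pi)\Big]\nonumber\\
&+C_F\left[C_A\left(8\zeta_2-8\zeta_3-\tfrac{196}9\right)+\tfrac{40}9n_f\right]\nonumber\\
&+C_A^2\left(\tfrac{11}3\zeta_2+14\zeta_3-\tfrac{404}{27}\right)
+C_An_f\left(\tfrac{56}{27}-\tfrac23\zeta_2\right),\label{G2}\\
\Xi(\beta)={}&\coth^2\!\beta\left[\Li_3(e^{-2\beta})+\beta\,\Li_2(e^{-2\beta})
-\zeta_3+\zeta_2\beta+\tfrac13\beta^3\right]+\zeta_2+\zeta_3+\beta^2\nonumber\\
&+\coth\beta\left[\Li_2(e^{-2\beta})-2\beta\ln(1-e^{-2\beta})
-\zeta_2(1+\beta)-\beta^2-\tfrac13\beta^3\right].\nonumber
\end{align}
Integrating, the $a^2$ coefficient of $\ln\tilde s$ is, up to a constant,
\be\label{s2}
-\beta_0\left(\tfrac13C_AL^3+bL^2+s_1L\right)+\tfrac14A_2L^2+G_2L .
\ee

\paragraph{Light quark loops.}
Let $a\,d\sigma_q^R$ be the tree cross section for $\gamma^*q\to Q\bar Qq$, weighted
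with $O$. One gluon of virtuality $t=-K^2$ is exchanged. The only NNLO diagrams
proportional to $e_h^2n_f$ have a quark loop in this propagator. Together with the
coupling counterterm they multiply $d\sigma_q^R$ by
\be
-\frac{4n_fa}{3\e}\left[n_\e\Big(\frac{\mu^2}t\Big)^\e-1\right],\qquad
n_\e=6c_\e\frac{\Gamma^2(2-\e)}{\Gamma(4-2\e)}
=1+\frac53\e+\Big(\frac{28}9-\frac{\zeta_2}2\Big)\e^2+\dots
\ee
Above a small cut $t_0$ we may set $\e=0$. Below it, with $p(z)=[1+(1-z)^2]/z$,
\be
d\sigma_q^R=\frac{e^{\e\gamma_E}}{\Gamma(1-\e)}\frac{dt}t\Big(\frac{\mu^2}t\Big)^\e
dz\,P_\e(z)\,\sigma_g^{(0)}(\rho/z),\qquad
P_\e=2C_F\frac{p(z)-\e z}{(1-z)^\e},
\ee
up to terms that vanish with $t_0$. With $L_0=\ln(t_0/\mu^2)$ this region contributes
\be\label{low}
\frac{2n_f}3\left[-\frac1{\e^2}+\frac5{3\e}+L_0^2-\frac{10}3L_0+\frac{28}9\right]
\int dz\,P_\e(z)\,\sigma_g^{(0)}(\rho/z)
\ee
to $\hat\sigma_q^{(2)}$. Neither $\sigma_j^{(1)}$ nor the one-loop $P_{jq}$ contains $n_f$.
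The counterterm of Eq.~\ref{fact} is then $\sigma_g^{(0)}$ convoluted with pure poles, and
it simply deletes the poles of the kernel in Eq.~\ref{low}.

\paragraph{High energy.}
At small $\rho$ we expand in $N$ at fixed $a/N$. Terms of order $N^0$ are LL and terms of
order $N$ are NLL. Let $\Phi(\k^2)$ be the $N=0$ moment of the weighted Born cross section
for an off-shell gluon of transverse momentum $\k$, and define
\be
h(\gamma)=\gamma\int_0^\infty\frac{d\k^2}{\k^2}\Big(\frac{\k^2}{\mu^2}\Big)^\gamma\Phi(\k^2)
=h_0+h_1\gamma+h_2\gamma^2+\dots,\qquad h_0=\Phi(0).
\ee
With $C_g=C_A$ and $C_q=C_F$, the LL cross section is \cite{cch,ch}
\begin{align}
\hat\sigma_i^{\rm LL}&=\delta_{ig}h_0+\frac{4C_ia}N\,\mu^{2\e}\!\int\frac{[d\k]}{\k^2}\,
\Phi(\k^2)\sum_{n\ge0}\Big(\frac\cK N\Big)^n1,\label{LL}\\
(\cK\phi)(\k)&=4C_Aa\,\mu^{2\e}\!\int[d\vl]\,\frac{\k^2}{\vl^2(\k-\vl)^2}
\left[\phi(\vl)-\tfrac12\phi(\k)\right].\nonumber
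\end{align}
We use the following results of Catani and Hautmann \cite{ch}. At LL accuracy
$\gamma_{gg}=(C_A/C_F)\gamma_{gq}=\gamma_L$, where $4C_Aa\,\chi(\gamma_L)=N$ and
$\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. The entries $\gamma_{qi}$ start at
NLL accuracy, where $\gamma_{qg}-(C_A/C_F)\gamma_{qq}=\frac43n_fa$. Finally,
\be\label{CH}
\hat\sigma_g^{\rm LL}=\sigma_g^{\rm LL}e^{-\cS/\e},\qquad
\cS=\int_0^a\frac{da'}{a'}\,\gamma_L(a'/N),\qquad
\sigma_g^{\rm LL}\Big|_{\e=0}=R(\gamma_L)\,h(\gamma_L),
\ee
\[
R(\gamma)=\left[\frac{\Gamma(1-\gamma)\,\chi(\gamma)}{-\gamma\,\Gamma(1+\gamma)\,\chi'(\gamma)}\right]^{1/2}
\exp\left[\gamma\psi(1)+\int_0^\gamma ds\,\frac{\psi'(1)-\psi'(1-s)}{\chi(s)}\right].
\]

At NLL accuracy the cross section is still a convolution of a photon impact factor, a
gluon Green function and a parton impact factor $C_i[1+\delta_i(\k)]$, and only the last
depends on $i$ \cite{cc,fadin}. Exchanges odd under charge conjugation cancel between quarks
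and antiquarks. In the combination
\be
\Delta\sigma=\sigma_g-\frac{C_A}{C_F}\,\sigma_q
\ee
the one-loop correction to $\Phi$ and the NLL kernel therefore drop out. We need only
$\delta_g-\delta_q$, but we need it to all orders in $\e$.

The parton impact factors were computed in Refs.~\cite{cc,fadin}. Their difference follows
quickly in the light-cone picture \cite{nz}, where the impact factor is the two-point function
of the color charge density of the parton. For a component $i\to jj'$ with transverse
separation ${\bf r}$ this function equals $C_i+(C_j+C_{j'}-C_i)(1-\cos\k\cdot{\bf r})$.
The first term is unchanged by radiation because the state is normalized. The wave function
is linear in $\vl/\vl^2$, and its square carries the Altarelli--Parisi kernel in $4-2\e$
dimensions. Parseval's identity turns $1-\cos\k\cdot{\bf r}$ into
\be
\frac12\left[\frac\vl{\vl^2}-\frac{\vl-\k}{(\vl-\k)^2}\right]^2=\frac{\k^2}{2\vl^2(\k-\vl)^2}.
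\ee
Up to terms common to both partons, $\delta_i=\frac12W_i\,\cK1$ with
\begin{align}
W_q&=\int dw\left[\frac2w-2+(1-\e)w\right],\nonumber\\
W_g&=\int dw\left[\frac2w-2+w\bar w+\frac\nu2\Big(1-\frac{2w\bar w}{1-\e}\Big)\right],
\qquad \nu=\frac{2C_F-C_A}{C_A^2}\,n_f .
\end{align}
The rapidity cutoff at $w\to0$ cancels in the difference, and
\be\label{Omega}
\delta_g-\delta_q=\Omega(\e)\,\cK1,\qquad
\Omega(\e)=-\frac16+\frac\e4+\frac\nu{12}\Big(3-\frac1{1-\e}\Big)
\equiv\sum_{n\ge0}\Omega_n\e^n .
\ee
The values of $\Omega_0$ and $\Omega_1$ agree with Eqs.~(4.9) and (5.11) of Ref.~\cite{cc},
whose $\varepsilon$ is our $-\e$. Related matching of these impact factors to collinear
factorization is studied at NLO in Ref.~\cite{hn}.

Eq.~\ref{Omega} is a constant times one rung of the ladder. Inserting it in place of the
$1$ in Eq.~\ref{LL} reproduces the same series, so
\be\label{shift}
\Delta\hat\sigma\doteq N\,\Omega(\e)\,\hat\sigma_g^{\rm LL}.
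\ee
Here $\doteq$ denotes equality at NLL accuracy of all terms beyond NLO.

It remains to factorize Eq.~\ref{shift}. Let $v=(1,-C_A/C_F)^T$ and $Zv=v+Y$. The vector $Y$
consists of poles, and it is NLL because $\gamma v$ is. Eq.~\ref{fact} becomes
$-\e a\partial_aY=\gamma v+\gamma^{\rm LL}Y$. Its quark component gives $Y_q=-4n_fa/(3\e)$.
The combination $U=Y_g+(C_F/C_A)Y_q$ obeys
\be\label{U}
-\e a\partial_aU=\Gamma_\Delta+\gamma_LU,\qquad
\Gamma_\Delta=\gamma_{gg}-\frac{C_A}{C_F}\gamma_{gq}+\frac{4C_Fn_f}{3C_A}\,a .
\ee
At LL accuracy $\sigma_q=(C_F/C_A)(\sigma_g-h_0)$ for any $\e$. Thus
$\Delta\hat\sigma=\Delta\sigma+\sigma_g^{\rm LL}U-(C_F/C_A)h_0Y_q$, and the last term
contributes at NLO only. With Eqs.~\ref{CH} and \ref{shift},
\be\label{X}
\Delta\sigma\doteq\sigma_g^{\rm LL}X,\qquad X=N\,\Omega(\e)\,e^{-\cS/\e}-U .
\ee
The function $X$ does not depend on the observable, and it is finite as $\e\to0$. At order $a^0$
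this is evident. At order $a$ it holds because the one-loop splitting functions give
$\Gamma_\Delta=4C_A\Omega_0a$. At higher orders it follows by induction from Eq.~\ref{X},
applied to any observable with $h_0\ne0$, since $\Delta\sigma$ and $\sigma_g^{\rm LL}$ are finite.
Therefore $U$ is the pole part of $N\Omega e^{-\cS/\e}$, and $X$ at $\e=0$ is its $\e^0$ coefficient:
\be\label{omega}
X\Big|_{\e=0}=N\omega(\cS),\qquad
\omega(\cS)=\sum_{n\ge0}\Omega_n\frac{(-\cS)^n}{n!}
=-\frac16-\frac\cS4+\frac\nu{12}\left(3-e^{-\cS}\right).
\ee

\section{Results}
\paragraph{Soft gluons.}
To next-to-next-to-leading logarithmic accuracy the moments of $C$ are an $N$-independent
factor times
\be\label{res}
\exp\int_0^1dz\,\frac{z^N-1}{1-z}\left[\int_{\mu^2}^{M^2(1-z)^2}\frac{d\mu'^2}{\mu'^2}
A\big(a(\mu')\big)+D\big(a(M(1-z))\big)\right],
\ee
where $D=D_1a+D_2a^2$. Matching the powers of $\ln\bar N$ to Eqs.~\ref{s1} and \ref{s2} gives
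\be\label{D}
D_1=4b,\qquad D_2=2G_2+\beta_0(4c-2\zeta_2C_A),
\ee
with $b$, $c$ and $G_2$ from Eqs.~\ref{bc} and \ref{G2}. Put
$\cL_n=[\ln^n(1-z)/(1-z)]_+$, $L_M=\ln(M^2/\mu^2)$ and $\bar D=D_1+4C_AL_M$. At NLO,
\be
C^{(1)}=8C_A\cL_1+\bar D\cL_0+V\delta(1-z),\qquad
V=H_1+C_AL_M^2+2bL_M+\zeta_2C_A-2c .
\ee
Here $aH_1$ is the one-loop virtual correction relative to the Born term \cite{lrsvn,hs}, with
its infrared poles minimally subtracted. Expanding Eq.~\ref{res} to second order, we find up
to a multiple of $\delta(1-z)$
\begin{align}
C^{(2)}={}&32C_A^2\,\cL_3+C_A\left(12\bar D-8\beta_0\right)\cL_2\nonumber\\
&+\left[\bar D^2-2\beta_0\bar D+2A_2+8C_AV-64\zeta_2C_A^2\right]\cL_1\label{C2}\\
&+\left[D_2+\bar D(V-8\zeta_2C_A)+64\zeta_3C_A^2
+(A_2-\beta_0D_1)L_M-2\beta_0C_AL_M^2\right]\cL_0 .\nonumber
\end{align}
The last two lines go beyond the accuracy of Ref.~\cite{lm}. They are weights on Born events,
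so they can be added to an NLO program with its cuts unchanged.

As a check, take the pair threshold $\lambda,\eta,\theta\to0$, where $b\to-C_A$, $c\to0$ and
${\rm Re}\,\Xi\to\zeta_3-1$. The inclusive calculation \cite{klmv} constrains the soft energy
instead of $l^+$. This inserts $(1+\y^2/M^2)^{2\e}$ in $I_{0j}$ and changes $c$ to
$2C_A\int_0^\infty ds\,\ln(1+s)/[s(1+s)^2]=2C_A(\zeta_2-1)$. Eq.~\ref{D} then gives $D_1=-4C_A$ and
\be
D_2=4C_A\left[C_A\left(-\tfrac{547}{27}+\tfrac{28}3\zeta_2+5\zeta_3\right)
+n_f\left(\tfrac{94}{27}-\tfrac43\zeta_2\right)\right],
\ee
which is Eq.~(3.5) of Ref.~\cite{klmv}.

\paragraph{Light quark loops.}
Adding the region $t>t_0$ to the finite part of Eq.~\ref{low} gives, for any $\rho$ and any $O$,
\begin{align}
\sigma_q^{(2)}\Big|_{n_f}&=\frac{4n_f}3\lim_{t_0\to0}\left\{
\int_{t>t_0}d\sigma_q^R\Big(\ln\frac t{\mu^2}-\frac53\Big)
+C_F\int_\rho^1dz\,r(z)\,\sigma_g^{(0)}(\rho/z)\right\},\label{nf}\\
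r(z)&=p(z)\left[L_0^2-\tfrac{10}3L_0+\tfrac{28}9-\tfrac53\ln(1-z)-\tfrac12\ln^2(1-z)\right]
-z\left[\tfrac53+\ln(1-z)\right].\nonumber
\end{align}
The single pole deleted from Eq.~\ref{low} implies the term
$-\frac83C_Fn_fa^2\{p(z)[\frac53+\ln(1-z)]+z\}$ in $P_{gq}$. This is the known two-loop
result \cite{vmv}.

\paragraph{High energy.}
Eqs.~\ref{CH}, \ref{X} and \ref{omega} give, for any observable and at every order beyond NLO,
\be\label{main}
\boxed{\;\sigma_g-\frac{C_A}{C_F}\,\sigma_q\doteq
N\left[-\frac16-\frac\cS4+\frac\nu{12}\left(3-e^{-\cS}\right)\right]R(\gamma_L)\,h(\gamma_L)\;}
\ee
At NNLO we may put $\gamma_L=\cS=4C_Aa/N$ and $R=1$. Write the limit $\rho\to0$ as
\be
\sigma_i^{(2)}\to\frac{C_i}{C_A}\left[16C_A^2h_2\ln\frac1\rho+B_i\right].
\ee
Each $B_i$ is linear in $n_f$, so there are four constants. Three are now determined:
\begin{align}
B_g-B_q&=\tfrac23C_A^2\left[4(\nu-1)h_2+2(\nu-3)h_1-\nu h_0\right],\label{dB}\\
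B_q&=B_0+\tfrac83C_An_f\left[2h_2-\tfrac{10}3h_1+\tfrac{28}9h_0\right].\label{Bq}
\end{align}
The first line is the expansion of Eq.~\ref{main}. The second is the limit of Eq.~\ref{nf},
in which $d\sigma_q^R\to4C_F\Phi(t)\,dt/t$ and only the $1/z$ part of $r(z)$ survives. The
$n_f$-independent constant $B_0$ requires the one-loop correction to $\Phi$ and is not
computed here.

To evaluate the $h_n$, let $z_j=p_j^-/q^-$, $E=m^2+z_1z_2Q^2$, $\Lambda={\bf p}_T^2+E$ and
$\Lambda'=({\bf p}_T-\k)^2+E$. The quark and antiquark have transverse momenta ${\bf p}_T$ and
$\k-{\bf p}_T$. The off-shell Born term is \cite{cch,nz}
\be\label{Phi}
\Phi=ae_h^2Q^2\int_0^1dz_1\int\frac{d^2{\bf p}_T}\pi\,O
\left[\frac{u_1}{\Lambda\Lambda'}+\frac{u_2-u_1E}{\k^2}
\Big(\frac1\Lambda-\frac1{\Lambda'}\Big)^2\right],
\ee
averaged over the direction of $\k$. For $F_2$, $u_1=z_1^2+z_2^2$ and $u_2=m^2+4Q^2z_1^2z_2^2$.
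For $F_L$, $u_1=0$ and $u_2=4Q^2z_1^2z_2^2$.

For the one-particle spectrum, which underlies $D^*$ measurements, the $\k$ integral can be done
in closed form. With $\tau=p_T^2/\Lambda$, a Feynman parameter gives
\be
\int\frac{d^2\k}{\pi\,(\k^2)^s\Lambda'^n}=\frac{\Gamma(s+n-1)\Gamma(1-s)}{\Gamma(n)\,\Lambda^{s+n-1}}
\,{}_2F_1(s+n-1,1-s;1;\tau).
\ee
Continuation to $1<s<2$ subtracts the value of $\Lambda'^{-n}$ at $\k=0$, which supplies the term
$1/\Lambda^2$ of the square in Eq.~\ref{Phi}. Hence
\be\label{spec}
\frac{d^2h(\gamma)}{dz_1\,dp_T^2}=ae_h^2Q^2\frac{\pi\gamma}{\sin\pi\gamma}
\Big(\frac\Lambda{\mu^2}\Big)^\gamma
\left[\frac{u_1\phi_1}{\Lambda^2}+\frac{(u_2-u_1E)\phi_2}{\Lambda^3}\right],
\ee
where, with $\ell=-\ln(1-\tau)$,
\begin{align}
\phi_1&={}_2F_1(1-\gamma,\gamma;1;\tau)=1+\gamma\ell-\gamma^2\Li_2(\tau)+\dots,\nonumber\\
\phi_2&=2\,{}_2F_1(2-\gamma,\gamma-1;1;\tau)-(2-\gamma)\,{}_2F_1(3-\gamma,\gamma-1;1;\tau)\\
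&=2\tau+\gamma\Big[\frac1{1-\tau}-6\tau+2\tau\ell\Big]
+2\gamma^2\big[\tau+(1-3\tau)\ell-\tau\Li_2(\tau)\big]+\dots\nonumber
\end{align}
The expansions follow term by term from the hypergeometric series. For $O=1$, integrating
Eq.~\ref{Phi} over ${\bf p}_T$ first gives the inclusive function of Ref.~\cite{cch} in the form
\be\label{incl}
h(\gamma)=ae_h^2Q^2\frac{\Gamma(1+\gamma)\Gamma^3(1-\gamma)}{(3-2\gamma)\Gamma(2-2\gamma)}
\int_0^1dz_1\Big(\frac E{\mu^2}\Big)^\gamma
\left[\frac{(2-\gamma)u_1}E+\frac{(1-\gamma)u_2}{E^2}\right].
\ee
With it, Eqs.~\ref{dB} and \ref{Bq} constrain the inclusive approximations \cite{klmv,bbl} at
all $Q^2/m^2$. For example, $F_2$ at $Q^2\ll m^2=\mu^2$ has $h_1/h_0=41/21$ and $h_2/h_0=244/63$.
For $n_f=3$ the coefficient of $\ln(1/\rho)$ is then $557.7\,h_0$, and $B_g-B_q=-175.5\,h_0$.

Eqs.~\ref{main} and \ref{dB} omit the splitting of the incoming gluon into a second heavy pair,
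which moves along the proton direction. If that pair is not observed, its contribution to
$\delta_g$ is $a(2C_F-C_A)/(2C_A)$ times $\k^2$ times the double integral in Eq.~\ref{Phi}, taken
for $F_2$ with $Q=0$ and $O=1$. This contribution is finite, and at NNLO it adds
\be
\frac43(2C_F-C_A)\int_0^\infty d\k^2\,\Phi(\k^2)\int_0^1dw\,\frac{1+w\bar w}{m^2+w\bar w\,\k^2}
\ee
to $B_g-B_q$.

The massless $F_L$ provides an independent test. Its additional Born quark channel contributes
no pole at $N=0$ to $\Delta\sigma^{(2)}$ or to the $n_f$ term of $\sigma_q^{(2)}$. At $m=0$ and
$\mu=Q$, Eq.~\ref{incl} gives
$h=\frac43ae_h^2[1-\frac13\gamma+(\frac{34}9-\zeta_2)\gamma^2+\dots]$. Table~\ref{tab} compares
Eqs.~\ref{dB} and \ref{Bq} with the $1/x$ terms of the three-loop coefficient functions. They agree
within the rounding of the published numbers, none of which entered the derivation.

\begin{table}[ht]
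\centering
\begin{tabular}{lrl}
\hline
 & this paper & three-loop calculation\\
\hline
$B_g-B_q$ at $n_f=0$ & $-52.251$ & $-2044.70+\frac94(885.53)=-52.26$\\
$n_f$ coefficient of $B_g-B_q$ & $-2.034$ & $88.5037-\frac94(40.239)=-2.034$\\
$n_f$ coefficient of $\frac49B_q$ & $40.239$ & $40.239$\\
\hline
\end{tabular}
\caption{Small-$x$ constants of the massless $F_L$ in units of $ae_h^2$. The last column is from
Eqs.~(9) and (10) of Ref.~\protect\cite{mvv}.}
\label{tab}
\end{table}

The same derivation determines $\gamma_{gq}$ from $\gamma_{gg}$ at NLL accuracy. The simple pole
of $U$ has residue $N\sum_n\Omega_n(-\cS)^{n+1}/(n+1)!$, so the $\e^0$ term of Eq.~\ref{U} reads
\be\label{ggq}
\gamma_{gg}-\frac{C_A}{C_F}\gamma_{gq}=N\gamma_L\,\omega(\cS)-\frac{4C_Fn_f}{3C_A}\,a .
\ee
For three colors, the NLL terms of $x(P_{gg}-\frac94P_{gq})$ beyond one loop are therefore
\be
-\left(36+\tfrac49n_f\right)a^2+\tfrac83n_f\,a^3\ln\frac1x
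-\left[3456\zeta_3+\left(128\zeta_3+\tfrac{16}3\right)n_f\right]a^4\ln^2x+\dots
\ee
The first two agree with the known splitting functions \cite{vmv}. The third was taken to vanish in
Ref.~\cite{fhmpv}. A recent four-loop calculation \cite{four} finds that it does not. I have not
compared the two values, and that comparison would be a further test of Eq.~\ref{omega}.

\section{Conclusion}
Fully differential heavy quark electroproduction has been extended beyond NLO at both ends of the
partonic energy range. Eq.~\ref{C2} contains every NNLO plus distribution, and Eq.~\ref{nf} is the
exact $n_f$ term of the quark channel. Eq.~\ref{main} gives the quark channel in terms of the gluon
channel at NLL accuracy in $x$ to all orders. Each holds for arbitrary cuts on the heavy quarks.

A complete NNLO prediction still needs the $\delta(1-z)$ term and the remaining regular terms, whose
high energy limit is now reduced to the single constant $B_0$ for each observable. No numerical study
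or comparison with data has been made here. The next step is to add these terms to an NLO program and
find their effect on the gluon density extracted from charm and bottom spectra.

\end{document}
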